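\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\sm}{\setminus}

\begin{document}

\title[Conditional mutual information at long range]{A Deletion Theory of Conditional Mutual Information in Long-Range Quantum Gibbs States}
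\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the decay of conditional mutual information in high-temperature Gibbs states of quantum spin systems with long-range interactions. The Hamiltonian is $k$-local, with total strength at most one at each site. We assume no commutativity, no degree bound, and no bound on the local dimension. For $\beta\le1/(8k)$ and arbitrary disjoint regions, we bound $I(A:C|B)$ by a sum of squares of weighted walk counts from $A$ to $C$. The bound persists under arbitrary single-site channels.

If the interactions of range at least $R$ have strength at most $R^{-\alpha}$, this gives decay $R^{-2\alpha}$ for every $\alpha>0$. Kuwahara, Kato and Brand\~ao stated decay $R^{-\alpha}$ in 2020, but their proof was later found to be flawed. Our exponent is optimal. For two-body power-law interactions we also find the leading term of $I(A:C|B)$, uniformly in the three regions.

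The method resembles the deletion calculus that Guo, Kim, Kim, Kim, Lee and Li developed for the graph coefficients of the Magnus logarithm. We show that an unintegrated form of the operator logarithm satisfies an exact deletion equation, and that this equation is a contraction in a Hilbert norm adapted to the state.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Physics motivation}
In a classical Gibbs measure of finite range, two regions become independent once the spins of a separating region are known. For a quantum state $\rho$, the failure of this Markov property is measured by the conditional mutual information (CMI)
\[
 I(A:C|B)_\rho=S(\rho_{AB})+S(\rho_{BC})-S(\rho_B)-S(\rho_{ABC}),
\]
where $S(\rho)=-\tr\rho\log\rho$. A small CMI allows $\rho_{ABC}$ to be rebuilt approximately from $\rho_{AB}$ by acting on $B$ alone \cite{FR15}.

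Let $V$ be a finite set of sites, each with a finite-dimensional Hilbert space. We study $\rho_\beta=e^{-\beta H}/\tr e^{-\beta H}$ for
\begin{equation}\label{eq:H}
 H=\sum_{1\le|T|\le k}h_T,\qquad \max_{x\in V}\sum_{T\ni x}\|h_T\|\le1,
\end{equation}
where $h_T$ is Hermitian and acts on $T\subseteq V$. This class contains the summable power-law couplings of trapped-ion and Rydberg systems, as well as mean-field models.

Kuwahara, Kato and Brand\~ao \cite{KKB20} stated two Markov bounds at high temperature, both for arbitrary disjoint regions $A,B,C$, which need not cover $V$. The first is exponential decay for finite-range interactions. The second \cite[Theorem~3]{KKB20} concerns a metric $d$ on $V$ and an exponent $\alpha>0$ such that
\begin{equation}\label{eq:tail}
 \sum_{T\ni x,\ \diam T\ge R}\|h_T\|\le R^{-\alpha}\qquad(x\in V,\ R\ge1).
\end{equation}
It asserts that
\begin{equation}\label{eq:KKB}
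 I(A:C|B)_{\rho_\beta}\le \mathrm{const}\cdot\beta\,\min(|A|,|C|)\,d(A,C)^{-\alpha}.
\end{equation}
Both proofs rest on a cluster expansion of the logarithm of a reduced state. That argument contains a flaw \cite{BCP24,KKB25}, and the two statements became open problems.

Much is now known at finite range. Bounds at every temperature were obtained for chains in \cite{KB19}, and in higher dimension in \cite{Kuw24,CR25,Yan26}. At high temperature, Bakshi, Liu, Moitra and Tang \cite{BLMT25} proved exponential decay with prefactor $|A||C|$ when the three regions cover $V$. Kim, Yang and Lee \cite{KYL26} removed the covering assumption for local qudit Hamiltonians, by means of a classical representation of the Gibbs state.

The closest work at long range is that of Rosa-Ruiz, Scandi, Capel and Alhambra \cite{RSCA26}. They prove a local Markov property for long-range Gibbs states. They also prove polynomial decay of the CMI, with polynomial prefactors, for fixed points of rapidly mixing frustration-free Lindbladians. The exponent in that bound is less than half the decay exponent of the generator, and they ask for the optimal one. Related results include a thermal area law \cite{KKS25} and mixing bounds for all-to-all systems \cite{Ber26,BD26}. To our knowledge, \eqref{eq:KKB} has remained unproved. We prove it with twice the exponent, and we show that the doubled exponent is optimal.

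\subsection{A walk bound for the conditional mutual information}
Our main estimate involves no geometry. Define symmetric matrices indexed by $V$ by
\begin{equation}\label{eq:G}
 J_{xy}=\sum_{T\supseteq\{x,y\}}\|h_T\|\quad(x\ne y),\qquad J_{xx}=0,\qquad
 G=\sum_{n\ge1}(4\beta J)^n.
\end{equation}
Thus $G_{xy}$ is a weighted count of the walks from $x$ to $y$. Let $\beta\le1/(8k)$, and let $\rho$ be obtained from $\rho_\beta$ by applying an arbitrary quantum channel at each site. Theorem~\ref{thm:gibbs} states that, for all disjoint $A,B,C\subseteq V$,
\begin{equation}\label{eq:main}
 I(A:C|B)_\rho\le\frac14\sum_{x\in A}\sum_{y\in C}G_{xy}^2 .
\end{equation}
The right-hand side is independent of $B$, of the channels, and of the local dimensions. The range of $\beta$ contains the range $\beta<1/(8e^3k)$ of \cite{KKB20}.

\subsection{Long-range decay and the optimal exponent}
Under the tail condition \eqref{eq:tail}, Corollary~\ref{cor:tail} gives
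\begin{equation}\label{eq:intro-tail}
 I(A:C|B)_\rho\le K_\alpha(\beta k)^2\min(|A|,|C|)\,d(A,C)^{-2\alpha}.
\end{equation}
Example~\ref{ex:bonds} shows that the powers of $\beta$, of the volume, and of the distance are all attained.

If the couplings decay pointwise, $J_{xy}\le\Lambda d(x,y)^{-p}$, then the CMI is at most a constant times $\beta^2\sum_{x\in A,y\in C}d(x,y)^{-2p}$. For two-body terms $h_{xy}$ with vanishing partial traces, we identify the leading term:
\begin{equation}\label{eq:intro-asymp}
 I(A:C|B)_{\rho_\beta}=\sum_{x\in A}\sum_{y\in C}
 \left(\frac{\beta^2}2\|h_{xy}\|_2^2+O_p\bigl(\Lambda^2\beta^3d(x,y)^{-2p}\bigr)\right).
\end{equation}
Here $\|\cdot\|_2$ is the normalized Hilbert--Schmidt norm; see Corollary~\ref{cor:sharp}. At small $\beta$, this determines the CMI of the long-range Heisenberg, XY and transverse-field Ising models up to a factor $1+O(\beta)$, for every choice of regions.

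\subsection{Logarithms and deletion equations}
Our approach has parallels with the theory of the quantum Magnusian due to Guo, Kim, Kim, Kim, Lee and Li \cite{GKL26}. They describe the logarithm of an ordered operator product by a graph coefficient $\omega_c$. This coefficient has a closed formula as a sum over ordered set partitions, with weights
\begin{equation}\label{eq:beta-int}
 \frac{(-1)^{r-1}}r=\int_0^1(-u)^{r-1}\,du .
\end{equation}
It also has a local description. It vanishes on disconnected graphs, and differentiation in an edge parameter deletes that edge. These rules and a boundary value determine it.

The same coefficient appears in the cluster expansion of the logarithm of a reduced Gibbs state (Proposition~\ref{prop:graph}). We avoid summing that expansion and use a local recursion instead. We keep a parameter $u$ fixed, and for a pair of positive operators we study the solution $\xi$ of
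\[
 (1-u)Z'\xi+u\,\xi Z=Z-Z'.
\]
Disconnected factors drop out of this equation exactly. As a result, the change of $\xi$ under deletion of one site is expressed through its changes under deletion of other sites (Theorem~\ref{thm:deletion}). In \cite{GKL26} the deletion equations lead to a uniqueness statement. Ours lead to a contraction estimate. The CMI is bounded by the squared norm of the change, which accounts for the square in \eqref{eq:main}.

The other ingredients are classical. We use the decomposition of $e^{-\beta H}$ into clusters \cite{Has06,KGK14} and the inductive treatment of polymer models \cite{GK71,SS05}. We also use the resolvent and variational representations of relative entropy \cite{Kos86,LR99,Pet03}. The passage from a one-step inequality to a sum over walks follows Dobrushin's comparison method \cite{Dob70,Fol82}. We prove these facts in the form needed.

\subsection{Further consequences}
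For mean-field couplings on $N$ sites, \eqref{eq:main} gives $I(A:C|B)=O(\beta^2|A||C|/N^2)$ (Corollary~\ref{cor:mf}). At finite range it recovers \cite[Theorem~1]{KKB20}, including the boundary prefactor, with a doubled exponent (Corollary~\ref{cor:finite}). In that case we claim only the quantitative form, since exponential decay is known from \cite{KYL26}.

All our upper bounds hold after arbitrary single-site noise or measurement. Zhang and Gopalakrishnan \cite{ZG25} proved such stability for classical Hamiltonians, and for commuting Hamiltonians under a restricted class of unital channels. Finally, the method gives a Markov criterion for a general state in terms of the convolution logarithm of its marginals (Corollary~\ref{cor:cumulant}).

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[every node/.style={font=\small}]
\node (p) at (0,0) {Polymer operators (\S\ref{sec:polymer})};
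\node (l) at (7,0) {Unintegrated logarithm (\S\ref{sec:log})};
\node (d) at (3.5,-1.1) {Deletion equations (\S\ref{sec:deletion})};
\node (m) at (3.5,-2.2) {Markov bounds (\S\ref{sec:markov})};
\node (s) at (0,-3.3) {Decay rates (\S\ref{sec:special})};
\node (o) at (7,-3.3) {Optimality (\S\ref{sec:sharp})};
\draw[->] (p)--(d); \draw[->] (l)--(d); \draw[->] (d)--(m);
\draw[->] (m)--(s); \draw[->] (m)--(o);
\end{tikzpicture}
\caption{Dependence of the sections.}
\label{fig:flow}
\end{figure}

\subsection{Organization}
Figure~\ref{fig:flow} shows the order of the argument. Sections~\ref{sec:polymer} and~\ref{sec:log} introduce polymer operators and the function $\xi$. Section~\ref{sec:deletion} proves the deletion equation and the resulting estimate. Section~\ref{sec:markov} deduces \eqref{eq:main}. Sections~\ref{sec:special} and~\ref{sec:sharp} derive the decay rates and prove their optimality.

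\section{Polymer operators}\label{sec:polymer}

We introduce a class of operators that is closed under deletion of sites and under single-site channels. Section~\ref{sec:markov} shows that it contains the high-temperature Gibbs states.

\subsection{Polymer systems}
Sites of dimension one are allowed. We write $\cA_Y$ for the algebra of operators on the sites of $Y$, embedded in $\cA_V$ by tensoring with the identity. The notation $\pm W\le Z$ means $-Z\le W\le Z$, and $Y\sm y$ means $Y\sm\{y\}$.

\begin{definition}[Polymer system]
A \emph{polymer system} consists of a positive definite density matrix $\tau_x$ for each site, and a Hermitian operator $w_X\in\cA_X$ for each nonempty $X\subseteq V$. Put $\tau_X=\bigotimes_{x\in X}\tau_x$. For $Y\subseteq V$, define
\begin{equation}\label{eq:Z}
 Z_Y=\sum_{\cF}\Bigl(\bigotimes_{X\in\cF}w_X\Bigr)\otimes\tau_{V\sm\bigcup\cF},
 \qquad z_Y=\tr Z_Y .
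\end{equation}
The sum runs over all families $\cF$ of pairwise disjoint nonempty subsets of $Y$, including the empty family.
\end{definition}

Thus $Z_Y$ acts on all of $V$ and has $\tau_{V\sm Y}$ as a tensor factor.

\begin{definition}[Majorant]\label{def:majorant}
A \emph{majorant} of a polymer system consists of numbers $a_X\ge0$ and $b\ge1$ such that
\begin{enumerate}
\item $\pm w_X\le a_X\tau_X$ for every $X$;
\item $\sum_{X\ni x}a_Xb^{|X|}\le b-1$ for every $x$;
\item every row sum of the matrix
\[
 \Gamma_{xy}=\sum_{X\supseteq\{x,y\}}a_Xb^{|X|}\quad(x\ne y),\qquad\Gamma_{xx}=0,
\]
is smaller than $1$.
\end{enumerate}
We then set $\Theta=\sum_{m\ge1}\Gamma^m$.
\end{definition}

\subsection{Deletion and comparison}
The operator $Z_Y$ is affine in each weight. For $X\subseteq Y$, denote by $\partial_XZ_Y$ the sum of the terms of \eqref{eq:Z} with $X\in\cF$. A given site lies in at most one member of $\cF$. Therefore, for $y\in Y$,
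\begin{equation}\label{eq:del}
 \partial_XZ_Y=w_X\otimes\tr_XZ_{Y\sm X},\qquad
 Z_Y=Z_{Y\sm y}+\sum_{y\in X\subseteq Y}\partial_XZ_Y .
\end{equation}

\begin{lemma}[Comparison]\label{lem:compare}
If the system has a majorant, then every $Z_Y$ is positive definite. Moreover, for nonempty $X\subseteq Y$,
\[
 b^{-|X|}Z_{Y\sm X}\le Z_Y\le b^{|X|}Z_{Y\sm X},\qquad
 \pm\partial_XZ_Y\le a_XZ_{Y\sm X}.
\]
\end{lemma}

\begin{proof}
We use induction on $|Y|$, starting from $Z_\emptyset=\tau_V$. The operator $Z_{Y\sm X}=\tau_X\otimes\tr_XZ_{Y\sm X}$ is positive by induction. So the last inequality follows from \eqref{eq:del} and condition~(1).

For $y\in X\subseteq Y$, induction also gives $Z_{Y\sm X}\le b^{|X|-1}Z_{Y\sm y}$. By \eqref{eq:del} and condition~(2),
\[
 \pm(Z_Y-Z_{Y\sm y})\le\sum_{X\ni y}a_Xb^{|X|-1}Z_{Y\sm y}\le(1-b^{-1})Z_{Y\sm y}.
\]
Since $2-b^{-1}\le b$, we get $b^{-1}Z_{Y\sm y}\le Z_Y\le bZ_{Y\sm y}$. Deleting the sites of $X$ one at a time completes the proof.
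\end{proof}

\subsection{Single-site channels}
A channel is a completely positive trace-preserving map between finite-dimensional matrix algebras. To \emph{discard} a site means to apply the trace, viewed as a channel with one-dimensional output.

\begin{lemma}[Closure under channels]\label{lem:channel}
Let $\cN_x$ be a channel for each site, and put $\cN_X=\bigotimes_{x\in X}\cN_x$. Restrict the output space at $x$ to the support of $\cN_x(\tau_x)$. Then the operators $\cN_x(\tau_x)$ and $\cN_X(w_X)$ form a polymer system, whose polymer operators are $\cN_V(Z_Y)$. Every majorant of the original system is a majorant of the new one.
\end{lemma}

\begin{proof}
Every input state at $x$ is bounded by a multiple of $\tau_x$. Hence every output of $\cN_x$ is supported on the support of $\cN_x(\tau_x)$, and the restriction loses nothing. Now apply $\cN_V$ to \eqref{eq:Z}. The positive map $\cN_X$ preserves condition~(1), and the other two conditions involve only the numbers $a_X$ and $b$.
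\end{proof}

\section{The unintegrated logarithm: \texorpdfstring{$\omega_c$ and $\xi$}{omega and xi}}\label{sec:log}

We first relate polymer operators to the graph coefficient of \cite{GKL26}. Next we define $\xi$, which we then use to compute losses of relative entropy.

\subsection{Graph expansion}
In this subsection only, assume that each $\tau_x$ is a multiple of the identity, and put $Z=\tau_V^{-1}Z_V$. Given nonempty sets $X_1,\dots,X_n$, join $i\ne j$ by an edge when $X_i\cap X_j\ne\emptyset$. Let $Q$ be an acyclic orientation of this graph.

Let $N_r(Q)$ count the surjections $f:[n]\to[r]$ with $f(i)<f(j)$ for every edge $j\to i$. Let $w(Q)$ be the product of the operators $\tau_{X_i}^{-1}w_{X_i}$, in any order that places $i$ before $j$ for every edge $j\to i$. This is well defined because factors with disjoint supports commute.

\begin{proposition}[Graph expansion]\label{prop:graph}
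As formal series in the weights,
\begin{equation}\label{eq:graph}
 \frac{Z-1}{1+u(Z-1)}=\sum_{n\ge1}\frac1{n!}\sum_{X_1,\dots,X_n}\sum_Q
 \Bigl(\sum_{r\ge1}(-u)^{r-1}N_r(Q)\Bigr)w(Q).
\end{equation}
Integration over $u\in[0,1]$ gives $\log Z$ on the left. It turns the inner sum into the coefficient $\omega_c(Q;\mathbf1)$ of \cite{GKL26}.
\end{proposition}

\begin{proof}
Write $Z-1$ as a sum over ordered $m$-tuples of disjoint sets, $m\ge1$, with weight $1/m!$. Then $(Z-1)^r$ is a sum, with weight $1/n!$, over $n$-tuples and over surjections $f:[n]\to[r]$ that take different values on intersecting sets. Each such $f$ is counted by $N_r(Q)$ for exactly one $Q$, and it contributes $w(Q)$. This proves \eqref{eq:graph}. By \cite[Section~5]{GKL26}, $\omega_c(Q;\mathbf1)=\sum_r(-1)^{r-1}N_r(Q)/r$, so \eqref{eq:beta-int} gives the last assertion.
\end{proof}

We do not use or claim convergence of \eqref{eq:graph}. We work directly with a two-sided version of its left-hand side.

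\subsection{The \texorpdfstring{$\xi$}{xi}-function}
Fix $0<u<1$. For positive definite operators $Z,Z'$ on the same space, put
\begin{equation}\label{eq:M}
 \cM(\psi)=(1-u)Z'\psi+u\,\psi Z,\qquad
 \langle\phi,\psi\rangle=\tr\phi^*\cM(\psi).
\end{equation}
This is an inner product on operators, so $\cM$ is invertible. We denote its norm by $\|\cdot\|_{\cM}$.

\begin{definition}[$\xi$-function]
Set $\xi(Z,Z')=\cM^{-1}(Z-Z')$.
\end{definition}

For $Z'=1$ this is the left-hand side of \eqref{eq:graph}. The next lemma plays the role of the vanishing of $\omega_c$ on disconnected graphs.

\begin{lemma}[Disconnected factors]\label{lem:disc}
Let $\xi=\xi(Z,Z')$, and let $w$ be any operator on an additional tensor factor. Then
\[
 (1-u)(w\otimes Z')(1\otimes\xi)+u(1\otimes\xi)(w\otimes Z)=w\otimes(Z-Z').
\]
In particular, $\xi(w\otimes Z,w\otimes Z')=1\otimes\xi$ if $w$ is positive definite.
\end{lemma}

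\begin{proof}
Tensor the equation $\cM(\xi)=Z-Z'$ with $w$.
\end{proof}

\begin{lemma}[Form bound]\label{lem:form}
If $\pm W\le aZ$ and $\pm W'\le aZ'$, then
\[
 \bigl|\tr\phi^*\bigl((1-u)W'\psi+u\,\psi W\bigr)\bigr|\le a\|\phi\|_{\cM}\|\psi\|_{\cM}.
\]
\end{lemma}

\begin{proof}
We have $W=Z^{1/2}LZ^{1/2}$ with $\|L\|\le a$. Hence
\[
 |\tr\phi^*\psi W|\le a(\tr\phi^*\phi Z)^{1/2}(\tr\psi^*\psi Z)^{1/2}.
\]
In the same way, $|\tr\phi^*W'\psi|\le a(\tr\phi^*Z'\phi)^{1/2}(\tr\psi^*Z'\psi)^{1/2}$. Add these bounds with weights $u$ and $1-u$, and apply the Cauchy--Schwarz inequality in $\mathbb R^2$.
\end{proof}

\subsection{Loss of relative entropy}
For positive definite operators, set
\[
 S(Z\|Z')=\tr Z(\log Z-\log Z')-\tr Z+\tr Z'.
\]
This is homogeneous of degree one in the pair $(Z,Z')$. The following lemma is a form of the standard resolvent proof of monotonicity; compare \cite{Kos86,LR99,Pet03}.

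\begin{lemma}[Entropy loss]\label{lem:loss}
Let $Z,Z'\in\cA_V$ be positive definite, and let $y\in V$. For every $u$, the operator $\eta=\xi(\tr_yZ,\tr_yZ')$ is the orthogonal projection of $\xi=\xi(Z,Z')$ onto $\cA_{V\sm y}$. Moreover,
\[
 S(Z\|Z')-S(\tr_yZ\|\tr_yZ')=\int_0^1(1-u)\|\xi-\eta\|_{\cM}^2\,du .
\]
\end{lemma}

\begin{proof}
Choose orthonormal eigenbases with $Zf_j=p_jf_j$ and $Z'g_i=q_ig_i$. Then
\[
 \|\xi\|_{\cM}^2=\sum_{i,j}|g_i^*f_j|^2\frac{(p_j-q_i)^2}{(1-u)q_i+up_j}.
\]
Taylor's formula for $t\mapsto t\log t$ gives
\[
 \int_0^1\frac{(1-u)(p-q)^2}{(1-u)q+up}\,du=p\log\frac pq-p+q .
\]
Therefore $S(Z\|Z')=\int_0^1(1-u)\|\xi\|_{\cM}^2\,du$.

The inner product attached to $(\tr_yZ,\tr_yZ')$ is the restriction of \eqref{eq:M} to $\cA_{V\sm y}$. So the relative entropy of this pair is $\int_0^1(1-u)\|\eta\|_{\cM}^2\,du$. For $\phi\in\cA_{V\sm y}$, both $\langle\phi,\xi\rangle$ and $\langle\phi,\eta\rangle$ equal $\tr\phi^*(Z-Z')$. Thus $\eta$ is the stated projection, and Pythagoras' theorem finishes the proof.
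\end{proof}

\section{Deletion equations}\label{sec:deletion}

We compare a polymer system with the system in which one marked site is decoupled. The $\xi$-function of this pair satisfies an exact recursion, and the recursion bounds its dependence on every other site.

\subsection{The deletion equation for \texorpdfstring{$\xi$}{xi}}
Fix a polymer system with a majorant, a marked site $x$, and $u\in(0,1)$. Define a primed system by replacing $w_X$ with $0$ whenever $x\in X$. It has the same majorant, and its polymer operators are $Z'_Y=Z_{Y\sm x}$.

Let $\cM_Y$, $\langle\cdot,\cdot\rangle_Y$ and $\|\cdot\|_Y$ be the map, inner product and norm attached to $(Z_Y,Z_Y')$ by \eqref{eq:M}. Put $\xi_Y=\xi(Z_Y,Z'_Y)$. By Lemma~\ref{lem:disc},
\begin{equation}\label{eq:support}
 \xi_Y\in\cA_Y,\qquad\text{and}\qquad\xi_Y=0\ \text{ if }x\notin Y.
\end{equation}
For nonempty $X\subseteq Y$, define
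\[
 \cM_{Y,X}(\psi)=(1-u)(\partial_XZ'_Y)\psi+u\,\psi\,(\partial_XZ_Y).
\]

\begin{theorem}[Deletion equation]\label{thm:deletion}
For all $y\in Y\subseteq V$,
\begin{equation}\label{eq:deletion}
 \cM_Y(\xi_Y-\xi_{Y\sm y})
 =\sum_{\{x,y\}\subseteq X\subseteq Y}\partial_XZ_Y
 -\sum_{y\in X\subseteq Y}\cM_{Y,X}(\xi_{Y\sm y}-\xi_{Y\sm X}).
\end{equation}
\end{theorem}

\begin{proof}
Apply \eqref{eq:del} to both systems. With sums over $y\in X\subseteq Y$, we obtain
\begin{align*}
 \cM_Y(\xi_Y)&=Z_{Y\sm y}-Z'_{Y\sm y}+\sum_X(\partial_XZ_Y-\partial_XZ'_Y),\\
 \cM_Y(\xi_{Y\sm y})&=Z_{Y\sm y}-Z'_{Y\sm y}+\sum_X\cM_{Y,X}(\xi_{Y\sm y}).
\end{align*}
If $x\notin X$, then $\partial_XZ_Y$ and $\partial_XZ'_Y$ have the common tensor factor $w_X$. Lemma~\ref{lem:disc} then gives
\[
 \partial_XZ_Y-\partial_XZ'_Y=\cM_{Y,X}(\xi_{Y\sm X}).
\]
If $x\in X$, then $\partial_XZ'_Y=0$ and $\xi_{Y\sm X}=0$. Subtracting the two expansions proves \eqref{eq:deletion}.
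\end{proof}

\subsection{Quantitative rigidity}
Define the influence of a site by
\[
 e(y)=\max_{Y\ni y}z_Y^{-1/2}\,\|\xi_Y-\xi_{Y\sm y}\|_Y .
\]

\begin{lemma}\label{lem:terms}
Let $y\in X\subseteq Y$, and let $\phi\in\cA_V$ satisfy $\|\phi\|_Y\le1$. Then
\begin{align}
 \bigl|\tr\phi^*\cM_{Y,X}(\xi_{Y\sm y}-\xi_{Y\sm X})\bigr|
 &\le z_Y^{1/2}a_Xb^{|X|}\sum_{v\in X\sm y}e(v),\label{eq:transport}\\
 |\tr\phi^*\partial_XZ_Y|&\le z_Y^{1/2}a_Xb^{|X|}\qquad\text{if }x\in X.\label{eq:source}
\end{align}
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:compare} for both systems. Write $X=\{v_0,\dots,v_{m-1}\}$ with $v_0=y$, and put $Y_j=Y\sm\{v_0,\dots,v_{j-1}\}$. For $1\le j\le m-1$,
\[
 \|\xi_{Y_j}-\xi_{Y_{j+1}}\|_{Y\sm X}
 \le b^{(m-j)/2}z_{Y_j}^{1/2}e(v_j)\le b^{m/2}z_Y^{1/2}e(v_j).
\]
These differences sum to $\xi_{Y\sm y}-\xi_{Y\sm X}$. Also $\|\phi\|_{Y\sm X}\le b^{m/2}$. Since $\pm\partial_XZ_Y\le a_XZ_{Y\sm X}$ and $\pm\partial_XZ'_Y\le a_XZ'_{Y\sm X}$, Lemma~\ref{lem:form} gives \eqref{eq:transport}.

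If $x\in X$, then $Z'_{Y\sm X}=Z_{Y\sm X}$. Apply Lemma~\ref{lem:form} to this pair with $W=W'=\partial_XZ_Y$ and $\psi=1$. As $\|1\|_{Y\sm X}^2=z_{Y\sm X}\le b^mz_Y$, we obtain \eqref{eq:source}.
\end{proof}

\begin{proposition}[Quantitative rigidity]\label{prop:rigid}
For every $u\in(0,1)$,
\[
 e(x)\le b-1,\qquad e(y)\le b\,\Theta_{xy}\quad(y\ne x).
\]
\end{proposition}

\begin{proof}
Pair \eqref{eq:deletion} with $\phi$ and take the supremum over $\|\phi\|_Y\le1$. The left-hand side gives $\|\xi_Y-\xi_{Y\sm y}\|_Y$.

For $y=x$, the second sum in \eqref{eq:deletion} vanishes by \eqref{eq:support}. So \eqref{eq:source} and condition~(2) give $e(x)\le b-1$. For $y\ne x$, Lemma~\ref{lem:terms} gives
\[
 e(y)\le\Gamma_{yx}+\sum_v\Gamma_{yv}e(v)\le b\,\Gamma_{yx}+\sum_{v\ne x}\Gamma_{yv}e(v).
\]
Iterate this inequality. The remainder tends to zero by condition~(3), and we obtain $e(y)\le b\sum_{m\ge1}(\Gamma^m)_{yx}$.
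\end{proof}

\begin{remark}
The argument compares operators only in the positive semidefinite order. It never estimates the operator norm of a logarithm or of $\tau_x^{-1}$. This is why the constants do not depend on the local dimensions or on the channels.
\end{remark}

\section{Markov bounds}\label{sec:markov}

We state a bound for general polymer systems and its specialization to Gibbs states, and then prove them in turn.

\subsection{General and Gibbs Markov bounds}

\begin{theorem}[General Markov bound]\label{thm:general}
Consider a polymer system with a majorant, and let $\rho$ be the image of $Z_V/z_V$ under a product of single-site channels. For all disjoint $A,B,C\subseteq V$,
\[
 I(A:C|B)_\rho\le\frac{b^2}2\sum_{x\in A}\sum_{y\in C}\Theta_{xy}^2 .
\]
\end{theorem}

\begin{theorem}[Gibbs Markov bound]\label{thm:gibbs}
Let $H$ satisfy \eqref{eq:H}, let $0<\beta\le1/(8k)$, and let $G$ be given by \eqref{eq:G}. Let $\rho$ be the image of $\rho_\beta$ under a product of single-site channels. For all disjoint $A,B,C\subseteq V$,
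\[
 I(A:C|B)_\rho\le\frac14\sum_{x\in A}\sum_{y\in C}G_{xy}^2 .
\]
\end{theorem}

The proofs occupy Sections~\ref{ss:general} and~\ref{ss:gibbs}. The first theorem also applies to states given without a Hamiltonian. For a state $\rho$ with positive definite one-site marginals, define the Ursell operators
\[
 \kappa_X=\sum_{(B_1|\cdots|B_r)}\frac{(-1)^{r-1}}r\,\rho_{B_1}\otimes\cdots\otimes\rho_{B_r},
\]
where the sum runs over ordered set partitions of $X$. They form the convolution logarithm of the marginals for vertex splitting, just as $\omega_c$ is the convolution logarithm of an edge-weight character in \cite[Section~6]{GKL26}.

\begin{corollary}[Convolution-logarithm criterion]\label{cor:cumulant}
Suppose that $\pm\kappa_X\le a_X\bigotimes_{x\in X}\rho_x$ for $|X|\ge2$, and put $a_X=0$ for $|X|=1$. If conditions (2) and (3) of Definition~\ref{def:majorant} hold for some $b$, then the bound of Theorem~\ref{thm:general} holds for $\rho$ and for all its images under single-site channels.
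\end{corollary}

\begin{proof}
M\"obius inversion on the partition lattice gives $\rho=\sum_\pi\bigotimes_{X\in\pi}\kappa_X$, summed over the set partitions of $V$. This is $Z_V$ for $\tau_x=\rho_x$, $w_{\{x\}}=0$, and $w_X=\kappa_X$ when $|X|\ge2$.
\end{proof}

\subsection{Proof of the general Markov bound}\label{ss:general}
By Lemma~\ref{lem:channel}, we may absorb the channels into the system and assume $\rho=Z_V/z_V$. Enumerate $A=\{x_1,x_2,\dots\}$ and $C=\{y_1,y_2,\dots\}$. The chain rule gives
\begin{equation}\label{eq:chain}
 I(A:C|B)=\sum_{i,j}I\bigl(x_i:y_j\,\big|\,B\cup\{x_1,\dots,x_{i-1},y_1,\dots,y_{j-1}\}\bigr).
\end{equation}
For each term we discard the sites that do not occur in it. This preserves the majorant. It is therefore enough to bound $I(x:y|B)$ when $B=V\sm\{x,y\}$.

Mark the site $x$, and define
\[
 \cE=z_V^{-1}\bigl(S(Z_V\|Z'_V)-S(\tr_yZ_V\|\tr_yZ'_V)\bigr).
\]
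Let $\cE^{(x)}$ be the same quantity for the system in which $x$ has been discarded. We claim that
\begin{equation}\label{eq:IE}
 I(x:y|B)=\cE-\cE^{(x)}.
\end{equation}
Indeed, $Z'_V/z_V=\tau_x\otimes\nu$ for a positive definite operator $\nu$ on $B\cup\{y\}$, and
\begin{align*}
 S(\rho\|\tau_x\otimes\nu)&=S(\rho_{yB})-S(\rho)-\tr\rho_x\log\tau_x+S(\rho_{yB}\|\nu),\\
 S(\rho_{xB}\|\tau_x\otimes\tr_y\nu)&=S(\rho_B)-S(\rho_{xB})-\tr\rho_x\log\tau_x+S(\rho_B\|\tr_y\nu).
\end{align*}
The left-hand sides differ by $\cE$, and the last terms differ by $\cE^{(x)}$. This proves \eqref{eq:IE}.

Lemma~\ref{lem:loss} shows that $\cE^{(x)}\ge0$. Since $\xi_{V\sm y}\in\cA_{V\sm y}$, this operator is at least as far from $\xi_V$ as the projection $\eta$ is. So the same lemma and Proposition~\ref{prop:rigid} give
\begin{equation}\label{eq:Ebound}
 \cE\le z_V^{-1}\int_0^1(1-u)\|\xi_V-\xi_{V\sm y}\|_V^2\,du\le\frac{b^2}2\Theta_{xy}^2 .
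\end{equation}
This proves Theorem~\ref{thm:general}.\qed

\subsection{Proof of the Gibbs Markov bound}\label{ss:gibbs}
For a family $\cS$ of sets $T$ indexing terms of \eqref{eq:H}, put
\[
 W(\cS)=\sum_{\cS'\subseteq\cS}(-1)^{|\cS\sm\cS'|}\exp\Bigl(-\beta\sum_{T\in\cS'}h_T\Bigr).
\]
This Hermitian operator collects the words of the exponential series whose set of letters is exactly $\cS$. Hence
\[
 e^{-\beta H}=\sum_\cS W(\cS),\qquad\|W(\cS)\|\le\prod_{T\in\cS}\bigl(e^{\beta\|h_T\|}-1\bigr).
\]
Call a nonempty family \emph{connected} if its intersection graph is connected. Different components of $\cS$ act on disjoint sets of sites, so $W(\cS)$ factors over them.

Let $\tau_x$ be maximally mixed. With both sums over connected $\cS$ such that $\bigcup\cS=X$, define
\begin{equation}\label{eq:gibbs-system}
 w_X=\tau_X\sum_\cS W(\cS),\qquad
 a_X=\sum_\cS\prod_{T\in\cS}\bigl(e^{\beta\|h_T\|}-1\bigr),\qquad b=e^{2\beta}.
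\end{equation}
Then $Z_V=\tau_Ve^{-\beta H}$, and condition~(1) of Definition~\ref{def:majorant} holds. Moreover, $a_Xb^{|X|}$ is at most the sum, over the same families, of
\[
 \mu(\cS)=\prod_{T\in\cS}\bigl(e^{\beta\|h_T\|}-1\bigr)b^{|T|}.
\]

\begin{lemma}[Connected families]\label{lem:families}
For every site $x$ and every nonempty family $\cS_0$,
\[
 \sum_{\substack{\cS\ \mathrm{connected}\\x\in\bigcup\cS}}\mu(\cS)\le b-1,\qquad
 \sum_{\substack{\cS\ \mathrm{connected}\\\cS\supseteq\cS_0}}\mu(\cS)\le\prod_{T\in\cS_0}2\beta\|h_T\|.
\]
\end{lemma}

\begin{proof}
We restrict the sums to $|\cS|\le N$ and use induction on $N$. Both sums are empty for $N=0$. Assume the first bound for $N-1$.

Let $\cS\supseteq\cS_0$ be connected. Every component of $\cS\sm\cS_0$ covers a site of $U=\bigcup\cS_0$, and different components cover disjoint sets. Thus $\cS$ can be specified by choosing, for each site of $U$, either nothing or one connected family of size at most $N-1$ covering that site. The second sum is therefore at most
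\[
 \mu(\cS_0)b^{|U|}\le\prod_{T\in\cS_0}\bigl(e^{\beta\|h_T\|}-1\bigr)b^{2k}
 \le\prod_{T\in\cS_0}\beta\|h_T\|e^{\beta+4k\beta}.
\]
Since $\beta+4k\beta\le5/8<\log2$, the second bound holds for $N$.

For the first bound, group the families by the subfamily $\cS_0$ of members that contain $x$. The sum is at most $\prod_{T\ni x}(1+2\beta\|h_T\|)-1\le b-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gibbs}]
The first bound of Lemma~\ref{lem:families} gives condition~(2).

Suppose that a connected family covers two sites $x\ne y$. Choose a shortest sequence $x=v_0,\dots,v_n=y$ such that $v_{i-1}$ and $v_i$ lie in a common member $T_i$. By minimality, the sites $v_i$ are distinct and the sets $T_i$ are distinct. Apply the second bound with $\cS_0=\{T_1,\dots,T_n\}$, and sum over all such sequences. This gives the entrywise inequality
\[
 \Gamma\le\sum_{n\ge1}(2\beta J)^n .
\]
The row sums of $J$ are at most $k$, so those of $\Gamma$ are at most $1/3$. This is condition~(3).

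The integer $n$ has $2^{n-1}$ compositions. Therefore
\begin{equation}\label{eq:ThetaG}
 \Theta\le\sum_{n\ge1}2^{n-1}(2\beta J)^n=\frac G2,\qquad
 \Gamma\Theta\le\sum_{n\ge2}(4\beta J)^n .
\end{equation}
Since $b^2\le e^{1/2}<2$, the result follows from Theorem~\ref{thm:general}.
\end{proof}

\section{Specializations}\label{sec:special}

We evaluate the walk bound for several classes of interactions. Throughout, $H$, $\beta$ and $\rho$ are as in Theorem~\ref{thm:gibbs}, and $A,B,C$ are disjoint with $A$ and $C$ nonempty. We fix a metric $d$ on $V$ and write
\[
 R=d(A,C),\qquad\theta=4\beta k\le\tfrac12,\qquad c_s=\sum_{n\ge1}n^{1+s}2^{1-n}.
\]
The row and column sums of $4\beta J$ are at most $\theta$.

\subsection{Power-law tails}

\begin{corollary}[Long-range Markov property]\label{cor:tail}
If \eqref{eq:tail} holds for some $\alpha>0$, then
\[
 I(A:C|B)_\rho\le4c_\alpha^2(\beta k)^2\min(|A|,|C|)\,R^{-2\alpha}.
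\]
\end{corollary}

\begin{proof}
For every $\ell>0$, we have $\sum_{y:\,d(v,y)\ge\ell}J_{vy}\le k\ell^{-\alpha}$. This follows from \eqref{eq:tail} when $\ell\ge1$, and from \eqref{eq:H} otherwise. A walk of $n$ steps from $A$ to $C$ has a step of length at least $R/n$. Summing over the position of that step gives, for $x\in A$,
\[
 \sum_{y\in C}G_{xy}\le\sum_{n\ge1}n\theta^n(n/R)^\alpha\le\theta c_\alpha R^{-\alpha}.
\]
Now use $\sum_{y\in C}G_{xy}^2\le(\sum_{y\in C}G_{xy})^2$ and the symmetry between $A$ and $C$.
\end{proof}

\subsection{Pointwise decay and mean-field couplings}

\begin{corollary}[Pointwise decay]\label{cor:point}
Suppose that $J_{xy}\le\Lambda d(x,y)^{-p}$ for all $x\ne y$, where $p\ge0$. Then
\[
 I(A:C|B)_\rho\le4c_p^2\Lambda^2\beta^2\sum_{x\in A}\sum_{y\in C}d(x,y)^{-2p}.
\]
If $V\subset\ZZ^D$ carries the $\ell^1$ metric and $p>D$, then
\[
 I(A:C|B)_\rho\le K_{p,D}\Lambda^2\beta^2\min\bigl(|A|\,R^{D-2p},\ |\partial A|\,R^{D+1-2p}\bigr).
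\]
Here $\partial A$ is the set of edges of $\ZZ^D$ with exactly one endpoint in $A$.
\end{corollary}

\begin{proof}
A walk of $n$ steps from $x$ to $y$ has a step of length at least $d(x,y)/n$. Bound that step pointwise. Sum the part before it from $x$, and the part after it from $y$. This gives
\begin{equation}\label{eq:Jn}
 (J^n)_{xy}\le n^{1+p}k^{n-1}\Lambda d(x,y)^{-p}.
\end{equation}
Hence $G_{xy}\le4c_p\Lambda\beta\,d(x,y)^{-p}$, which proves the first bound.

For $v\in\ZZ^D$, consider the number of $x\in A$ with $x+v\notin A$. It is at most $|A|$. It is also subadditive in $v$, and so it is at most $|v|_1|\partial A|$. Multiply by $|v|_1^{-2p}$ and sum over $|v|_1\ge R$. Both sums converge because $2p>D+1$.
\end{proof}

\begin{corollary}[Mean-field couplings]\label{cor:mf}
Suppose that $|V|=N$ and $J_{xy}\le\lambda/N$ for all $x,y$. Then
\[
 I(A:C|B)_\rho\le64\lambda^2\beta^2\frac{|A||C|}{N^2},\qquad
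 S\Bigl(\rho_A\,\Big\|\bigotimes_{x\in A}\rho_x\Bigr)\le32\lambda^2\beta^2\frac{|A|^2}{N^2}.
\]
\end{corollary}

\begin{proof}
Take $p=0$ in Corollary~\ref{cor:point}, where $c_0=4$. The relative entropy equals $\sum_iI(x_i:\{x_1,\dots,x_{i-1}\})$ for any enumeration of $A$, so the second bound follows from the first.
\end{proof}

The rate $|A|^2/N^2$ matches the one found by Lacker \cite{Lac22} for classical mean-field Gibbs measures. No permutation symmetry is needed here.

\subsection{Finite range}
Put $\partial_rA=\{x\in A:d(x,V\sm A)\le r\}$.

\begin{corollary}[Finite range]\label{cor:finite}
If $h_T=0$ whenever $\diam T>r$, then
\[
 I(A:C|B)_\rho\le2\min(|\partial_rA|,|\partial_rC|)\,(4\beta k)^{2R/r}.
\]
\end{corollary}

\begin{proof}
A walk of nonzero weight from $A$ to $C$ has at least $R/r$ steps. So $\sum_{y\in C}G_{xy}\le2\theta^{R/r}$ for $x\in A$.

The last visit of such a walk to $A$ occurs at a site of $\partial_rA$. The walks ending at a given site, including the empty walk, have total weight at most $\sum_{n\ge0}\theta^n\le2$. Hence $\sum_{x\in A,y\in C}G_{xy}\le4|\partial_rA|\theta^{R/r}$. Multiply by the bound $2\theta^{R/r}$ on each entry, and apply Theorem~\ref{thm:gibbs} and symmetry.
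\end{proof}

\section{Optimality}\label{sec:sharp}

Two elementary examples show that the exponents in Corollaries~\ref{cor:tail} and~\ref{cor:finite} are attained. We then use the deletion equation a second time, to find the leading term for general two-body Hamiltonians.

\subsection{Examples}
For two variables with values in $\{\pm1\}$, Pinsker's inequality bounds the mutual information below by half the squared covariance.

\begin{example}[Long bonds]\label{ex:bonds}
Let $A=\{0\}\times[m]$ and $C=\{R\}\times[m]$ in $\ZZ^2$. Couple $(0,i)$ to $(R,i)$ by an Ising bond of strength $R^{-\alpha}$, and include no other terms. Then \eqref{eq:H} and \eqref{eq:tail} hold. The pairs are independent of each other and of all other sites, so for every $B$,
\[
 I(A:C|B)\ge\frac m2\tanh^2(\beta R^{-\alpha}).
\]
This matches Corollary~\ref{cor:tail} up to a constant depending only on $\alpha$.
\end{example}

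\begin{example}[Ising chain]
In the open Ising chain with couplings $1/2$, two spins at distance $R$ have mutual information at least $\frac12\tanh^{2R}(\beta/2)$. So the power of $\beta$ in Corollary~\ref{cor:finite} cannot be raised.
\end{example}

\subsection{The two-body formula}
Let $k=2$, and write $h_{xy}=h_{\{x,y\}}$. Assume that $\tr_xh_{xy}=\tr_yh_{xy}=0$. This can be arranged by moving one-body parts into the on-site terms and rescaling $H$ by an absolute constant. Put
\[
 \|h_{xy}\|_2^2=\tr\bigl(\tau_{\{x,y\}}h_{xy}^2\bigr),\qquad
 E=\beta G+\sum_{n\ge2}(4\beta J)^n,
\]
where $\tau_{\{x,y\}}$ is maximally mixed.

\begin{theorem}[Two-body formula]\label{thm:two}
There is an absolute constant $K$ such that, for $\beta\le1/16$ and all disjoint $A,B,C\subseteq V$,
\[
 \Bigl|I(A:C|B)_{\rho_\beta}-\frac{\beta^2}2\sum_{x\in A}\sum_{y\in C}\|h_{xy}\|_2^2\Bigr|
 \le K\sum_{x\in A}\sum_{y\in C}G_{xy}E_{xy}.
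\]
\end{theorem}

The proof is given in Section~\ref{ss:two}.

\begin{corollary}[Optimal pointwise exponent]\label{cor:sharp}
If $\|h_{xy}\|\le\Lambda d(x,y)^{-p}$ for all $x\ne y$, then \eqref{eq:intro-asymp} holds. Suppose also that $\|h_{xy}\|_2\ge c\Lambda d(x,y)^{-p}$ for all $x\ne y$, with $c>0$. Then
\[
 I(A:C|B)_{\rho_\beta}=\bigl(1+O_{p,c}(\beta)\bigr)\frac{\beta^2}2\sum_{x\in A}\sum_{y\in C}\|h_{xy}\|_2^2,
\]
uniformly in $V$, $A$, $B$ and $C$.
\end{corollary}

\begin{proof}
By \eqref{eq:Jn}, $G_{xy}=O_p(\Lambda\beta\,d(x,y)^{-p})$ and $E_{xy}=O_p(\Lambda\beta^2d(x,y)^{-p})$.
\end{proof}

\subsection{Proof of the two-body formula}\label{ss:two}
All implied constants below are absolute. Fix $x\ne y$, and mark $x$. We use the inequalities $\beta J_{xy}\le G_{xy}$, $\beta^2J_{xy}\le E_{xy}\le2G_{xy}$, and $b-1=O(\beta)$.

\begin{lemma}\label{lem:leading}
Discard a set $U$ of sites from the system \eqref{eq:gibbs-system}. Put $h=h_{xy}$ if $U\cap\{x,y\}=\emptyset$, and $h=0$ otherwise. In the resulting system, uniformly in $u$ and $U$,
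\[
 z_V^{-1/2}\|\xi_V-\xi_{V\sm y}\|_V=\beta\|h\|_2+O(E_{xy}).
\]
\end{lemma}

\begin{proof}
Pair \eqref{eq:deletion}, for $Y=V$, with an operator $\phi$ satisfying $\|\phi\|_V\le1$. We estimate three groups of terms, each divided by $z_V^{1/2}$.

First consider the second sum in \eqref{eq:deletion}. By \eqref{eq:transport}, Proposition~\ref{prop:rigid} and \eqref{eq:ThetaG}, it contributes at most
\[
 \sum_v\Gamma_{yv}e(v)\le(b-1)\Gamma_{yx}+b(\Gamma\Theta)_{yx}=O(E_{xy}).
\]

Next consider the terms of the first sum with $X\supsetneq\{x,y\}$. A connected family with such a union is of one of two kinds. Either it contains $\{x,y\}$ and another set meeting $\{x,y\}$, or its shortest chain from $x$ to $y$ has at least two members. By \eqref{eq:source} and Lemma~\ref{lem:families}, these terms contribute at most
\[
 8\beta^2J_{xy}+\sum_{n\ge2}\bigl((2\beta J)^n\bigr)_{xy}=O(E_{xy}).
\]

Finally, a connected family with union $\{x,y\}$ consists of $\{x,y\}$ and possibly $\{x\}$ and $\{y\}$. Its only word of length one is $-\beta h_{xy}$, and discarding $x$ or $y$ annihilates this word. Hence
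\[
 w_{\{x,y\}}=\tau_{\{x,y\}}(-\beta h+h'),\qquad\|h'\|=O(\beta^2J_{xy}).
\]
The proof of \eqref{eq:source} shows that $h'$ contributes at most $b^2\|h'\|=O(E_{xy})$.

Put $V_0=V\sm\{x,y\}$. The operator $h$ commutes with $Z_{V_0}=Z'_{V_0}$, so the remaining term is $-\beta\tr\phi^*hZ_{V_0}=-\beta\langle\phi,h\rangle_{V_0}$. We have shown that
\[
 \langle\phi,\xi_V-\xi_{V\sm y}\rangle_V=-\beta\langle\phi,h\rangle_{V_0}+z_V^{1/2}\,O(E_{xy}).
\]
Here $\|h\|_{V_0}=z_{V_0}^{1/2}\|h\|_2$. By Lemma~\ref{lem:compare}, the norms $\|\cdot\|_V$ and $\|\cdot\|_{V_0}$ agree within a factor $b$, and so do $z_V^{1/2}$ and $z_{V_0}^{1/2}$. Taking the supremum of the absolute value over $\phi$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By \eqref{eq:chain}, it suffices to treat $A=\{x\}$ and $C=\{y\}$ with $B$ arbitrary. Discard $U_0=V\sm(B\cup\{x,y\})$, and let $\eta$ be the orthogonal projection of $\xi_V$ onto $\cA_{V\sm y}$.

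Suppose that we discard $y$ as well. By Lemma~\ref{lem:loss}, this replaces $\xi_V$ with $\eta$. It leaves $\xi_{V\sm y}$, $z_V$, and the norm on $\cA_{V\sm y}$ unchanged. Lemma~\ref{lem:leading} for $U_0\cup\{y\}$ therefore gives
\[
 z_V^{-1/2}\|\eta-\xi_{V\sm y}\|_V=O(E_{xy}).
\]
Combining this with the same lemma for $U_0$, we get
\[
 z_V^{-1/2}\|\xi_V-\eta\|_V=\beta\|h_{xy}\|_2+O(E_{xy}).
\]
By Lemma~\ref{lem:loss}, $\cE=\frac12\beta^2\|h_{xy}\|_2^2+O(G_{xy}E_{xy})$.

Lemma~\ref{lem:leading} for $U_0\cup\{x\}$ and the first inequality in \eqref{eq:Ebound} give $0\le\cE^{(x)}=O(E_{xy}^2)$. The theorem now follows from \eqref{eq:IE}.
\end{proof}

\begin{remark}[Scope]
Some restriction on the temperature is necessary, because long-range order prevents decay already for $B=\emptyset$. We have not optimized the threshold $1/(8k)$, and on-site fields count toward the normalization \eqref{eq:H}. Our results determine the optimal exponent for high-temperature Gibbs states. They do not address the question of \cite{RSCA26} for general fixed points of rapidly mixing Lindbladians.
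\end{remark}

\end{document}
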